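# A short proof of the van Est theorem for strict Lie 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angulo and Cueca constructed an explicit van Est map from the Bott–Shulman–Stasheff complex of a strict Lie 2-group to the Weil algebra of its Lie 2-algebra. We deduce their theorem, including the formula, from one operator identity. The only outside input is the classical shuffle map, and the proof applies unchanged to every simplicial Lie group. We also prove that the map is multiplicative and, under connectivity assumptions, an isomorphism in low-degree cohomology in every form degree.

## 1. Known results and what is new

Let $G$ be a strict Lie 2-group with Lie 2-algebra $\mathfrak h\to\mathfrak g_0$. The main theorem of Angulo and Cueca [AC, Theorem 4.1] gives an explicit map of double complexes
$$\Phi:\widehat\Omega(\overline WG)\longrightarrow \mathcal W(\mathfrak h\to\mathfrak g_0).$$
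They also show that $\Phi$ is multiplicative [AC, Theorem A.5] and that, on functions, it is a cohomology isomorphism in a range [AC, Theorem 4.11]. The extension of the last result to forms is indicated in a remark.

Their proof constructs a recursive splitting of $W(\operatorname{Dec}G)\to WG$, then a simplicial Lie 2-algebroid, and then homotopies on its Weil complexes. It applies the perturbation lemma, following Li-Bland and Meinrenken [LM]. The formula is extracted by a branching analysis of nine types of terms.

Two more general theories have appeared since. Cabrera and del Hoyo [CdH] define a van Est map for any simplicial manifold as the quotient by a "differentiating ideal". They identify the quotient using a normal form theorem, and prove a van Est isomorphism theorem for higher Lie groupoids. Rogers [Ro] differentiates Lie $\infty$-groups through formal $\infty$-groupoids and PBW bases. For $\overline WG$ he identifies the result with the normalized dg Lie algebra; see also Jurčo [Ju]. To reach the theorem of [AC] along this route, one needs the structure theorem for the quotient, its identification with the given Weil algebra, and a computation of the quotient map.

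**What is new** is a direct proof that needs none of these constructions. The Lie 2-algebra already acts on the normalized forms of the universal bundle, provided $\mathfrak h$ is allowed to lower the simplicial degree. Given this action, the theorem follows from the one-line identity (8) below, and the explicit formula is a geometric series. Section 3 contains the whole proof. Sections 4 and 5 prove the two complements, the second in all form degrees and under a weaker, purely cohomological hypothesis than that of [AC]. In view of [CdH, Ro], I do not claim as new the mere existence of a van Est map beyond 2-groups. One sign in [AC] has to be read as a Koszul sign, and Section 6 shows that this is forced.

The ingredients are classical. Alternating a shuffle product with the contraction of the universal bundle is the device by which Eilenberg and Mac Lane compare the bar construction with $\overline W$ [EM]. Normalization of Lie algebras is due to Quillen [Qu]. The operator $\tau$ below is modelled on the BRST differential [Ka]. The geometric series is that of homological perturbation theory [Gu, LM], although no perturbation lemma is invoked.

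## 2. Definitions and statement

**Signs.** Objects have a bidegree $(p,r)$, consisting of a simplicial degree and a form degree. Interchanging two objects costs the Koszul sign $(-1)^{pp'+rr'}$. This rule governs all tensor products, derivations and commutators. In particular, the two differentials of a double complex commute.

**Shuffles.** For a simplicial vector space $V$, let $N_nV$ be $V_n$ modulo degenerate elements. We place it in simplicial degree $-n$ and use the differential $\ell=d_n-d_{n-1}+\dots\pm d_0$.

Let $S=\{j_1<\dots<j_n\}\subset\{1,\dots,p\}$ and $a\in V_n$. Write $a_S\in V_p$ for the degeneracy of $a$ along the surjection $[p]\to[n]$, $t\mapsto\#\{j\in S:j\le t\}$. Put $\operatorname{sgn}S=(-1)^{\sum_i(j_i-i)}$. The shuffle map is
$$\nabla:N_{p-n}U\otimes N_nV\to N_p(U\otimes V),\qquad \nabla(u\otimes a)=\sum_{|S|=n}\operatorname{sgn}S\;u_{S^c}\otimes a_S .$$
These are the usual formulas with the order of the vertices reversed. We use the following textbook fact [EM, §5; ML, VIII.8; Qu, I.4].

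> **(EZ)** The map $\nabla$ is a well-defined natural chain map. It is associative, graded commutative, and a quasi-isomorphism.

Hence, by precomposing operations with $\nabla$, the functor $N$ turns simplicial Lie algebras and their modules into dg Lie algebras and dg modules. An extra grading by form degree is carried along. The quasi-isomorphism property is used only in Section 5.

**The classifying space.** Let $G$ be a simplicial Lie group with each $G_p$ finite-dimensional. Let $\mathfrak g_p$ be the Lie algebra of right-invariant vector fields on $G_p$, and let $\mathfrak l=N\mathfrak g$.

The simplicial manifold $X=\overline WG$ has $X_0=\mathrm{pt}$ and $X_{p+1}=G_p\times X_p$. The group $G_p$, and hence $\mathfrak g_p$, acts on $X_{p+1}$ by left multiplication on the first factor. The structure maps are
$$d_0(g,x)=x,\qquad d_1(g,x)=(d_0g)\cdot x,\qquad d_{i+1}(g,x)=(d_ig,d_ix)\quad(i\ge1),$$
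$$s_0x=(1,x),\qquad s_{i+1}(g,x)=(s_ig,s_ix)\quad (i\geq 0).$$
The universal bundle $P=WG$ has $P_p=X_{p+1}$, with faces $d_{i+1}$ and degeneracies $s_{i+1}$. The action of $G$ on $P$ is simplicial, with quotient map $d_0:P\to X$.

Let $\widehat\Omega^{p,r}$ be the space of $r$-forms on $X_p$ killed by all $s_j^*$. The double complex $\widehat\Omega$ has differentials $\partial=\sum_i(-1)^id_i^*$ and the de Rham differential $d$. Its product is $\alpha\cup\beta=f^*\alpha\wedge b^*\beta$, where $f$ and $b$ are the front and back face maps.

**The Weil algebra.** Choose a basis $e_i\in\mathfrak l_{n_i}$ of $\mathfrak l$. The Weil algebra $\mathcal W=\mathcal W(\mathfrak l)$ is the algebra of forms on the graded manifold $\mathfrak l[1]$. Explicitly, it is free graded commutative on generators $\xi^i$ and $d\xi^i$ of bidegrees $(n_i+1,0)$ and $(n_i+1,1)$.

Put $\xi=\sum\xi^i\otimes e_i$. The Chevalley–Eilenberg differential $\delta$ is the derivation of bidegree $(1,0)$ given by
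$$(\delta+\ell)\xi=-\tfrac12[\xi,\xi],\qquad(\delta+\ell)\,d\xi=-[\xi,d\xi].\tag{1}$$
The second equation is $d$ applied to the first.

We view elements of $\mathcal W$ as multilinear forms on two copies $\mathfrak l\oplus\underline{\mathfrak l}$ of $\mathfrak l$. Put $\eta^i=(-1)^{n_i+1}\xi^i$. Let $D_{e_i}=\partial/\partial\eta^i$ and $D_{\underline e_i}=\partial/\partial(d\eta^i)$ be the left derivatives, and extend $v\mapsto D_v$ linearly. For $\phi\in\mathcal W$, define $\phi(v_1,\dots,v_m)$ as the constant term of $D_{v_1}\cdots D_{v_m}\phi$. The other usual conventions change each homogeneous component by an overall sign.

**The operators.** For $a\in\mathfrak g_n$, define operators $\Omega(X_{p+1})\to\Omega(X_{p+1-n})$ by
$$L_a=\sum_S\operatorname{sgn}S\;s_S^*\,\mathcal L_{a_S},\qquad I_a=\sum_S\operatorname{sgn}S\;s_S^*\,\iota_{a_S}.\tag{2}$$
Here $S$ runs over the $n$-element subsets of $\{1,\dots,p\}$, and $s_S=s_{j_n}\cdots s_{j_1}$ is a degeneracy of $X$. On $P$ this is the map $u\mapsto u_{S^c}$. Both operators are zero on $\Omega(X_q)$ for $q\le n$. Put
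$$h=s_0^*,\qquad R_a=hL_a,\qquad J_a=hI_a,$$
with $h=0$ on $\Omega(X_0)$. For uniform notation, write $T_a=R_a$ and $T_{\underline a}=J_a$. These have bidegrees $(-n-1,0)$ and $(-n-1,-1)$.

**Theorem.** *Let $G$ be a simplicial Lie group.*

**(A)** *There is a map of double complexes $\Phi:(\widehat\Omega,\partial,d)\to(\mathcal W,\delta,d)$ given by*
$$(\Phi\omega)(v_1,\dots,v_m)=\sum_{\sigma\in S_m}\chi(\sigma)\,T_{v_{\sigma(1)}}\cdots T_{v_{\sigma(m)}}\omega.\tag{3}$$
*Here the bidegrees of the $T_{v_i}$ add up to minus that of $\omega$, and $\chi(\sigma)$ is the Koszul sign of the permutation of these operators.*

**(B)** *The map $\Phi$ is an algebra homomorphism.*

**(C)** *Let $k\geq 0$, and suppose that the reduced cohomology $\widetilde H^q(G_p;\mathbb R)$ vanishes for $p+q\le k$. Then for every $r$ the map*
$$\Phi:H^n(\widehat\Omega^{\bullet,r},\partial)\to H^n(\mathcal W^{\bullet,r},\delta)$$
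*is bijective for $n\le k$ and injective for $n=k+1$.*

**The case of a strict Lie 2-group.** Here $G$ is the nerve of $G_1\rightrightarrows G_0$. Thus $\mathfrak l_0=\mathfrak g_0$, $\mathfrak l_1\cong\mathfrak h=\ker d_0$ with $\ell=d_1$, and $\mathfrak l_n=0$ for $n\ge2$.

For $y\in\mathfrak h$, the element $y_{\{j\}}$ is the string of arrows $(s_0d_1y,\dots,s_0d_1y,y,0,\dots,0)$ with $y$ in position $j$. It is called $y_j$ in [AC]. Since $s_{\beta+1}s_0=s_0s_\beta$, for $x\in\mathfrak g_0$ and $y\in\mathfrak h$ we have, on $\Omega(X_p)$,
$$R_x=s_0^*\mathcal L_x,\qquad R_y=\sum_{\beta=0}^{p-2}(-1)^\beta(s_0s_\beta)^*\mathcal L_{y_{\beta+1}},$$
and likewise for $J$. These are exactly the operators of [AC]. Formula (3) is the signed sum of all permutations of
$$R_{x_1}\cdots R_{x_k}R_{y_1}\cdots R_{y_l}J_{z_1}\cdots J_{z_a}J_{w_1}\cdots J_{w_b}\qquad(x_i,z_i\in\mathfrak g_0,\ \ y_i,w_i\in\mathfrak h),$$
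applied to $\omega$. So (A) is [AC, Theorem 4.1], with the sign read as in Section 6.

Moreover, $G_p\cong H^p\times G_0$ as a manifold, where $H=\ker(d_0:G_1\to G_0)$. The hypothesis of (C) therefore holds when $G_0$ is $k$-connected and $H$ is $(k-1)$-connected. This is the hypothesis of [AC, Theorem 4.11].

## 3. Proof of (A)

Let $C^p\subset\Omega(X_p)$ consist of the forms killed by $s_j^*$ for all $j\ge1$. Then $\widehat\Omega\subset C$, $C^0=\mathbb R$, and $C^{p+1}$ is the space of normalized forms on $P_p$. Put
$$\partial'=\partial-d_0^*=\sum_{i\ge1}(-1)^id_i^*.$$
On $C^{>0}$ this is minus the simplicial differential of $P$, so $\partial'$ preserves $C$.

The identities $s_0s_j=s_{j+1}s_0$ and $d_0s_{j+1}=s_jd_0$ give $hC\subset\widehat\Omega$ and $d_0^*\widehat\Omega\subset C^{>0}$. The identities $d_1s_0=1$ and $d_is_0=s_0d_{i-1}$ for $i\ge2$ give
$$h\partial'+\partial'h=-1.\tag{4}$$

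**Lemma (Cartan calculus).** *The operators $L_a$ and $I_a$ map $C$ into $C^{>0}$ and kill $d_0^*\widehat\Omega$. On $C$ they depend only on the class of $a$ in $\mathfrak l$, and*
$$\begin{gathered}[L_a,L_b]=L_{[a,b]},\qquad[L_a,I_b]=I_{[a,b]},\qquad[I_a,I_b]=0,\\ [\partial',L_a]=L_{\ell a},\qquad[\partial',I_a]=I_{\ell a},\qquad[d,I_a]=L_a.\end{gathered}\tag{5}$$

*Proof.* We apply $N$ to the ordinary Cartan calculus. Let $\mathfrak c_p=\mathfrak g_p\oplus\underline{\mathfrak g}_p$, with the second summand in form degree $-1$ and with $[a,\underline b]=\underline{[a,b]}$ and $[\underline a,\underline b]=0$. This graded Lie algebra acts on $\Omega(P_p)$ by $a\mapsto\mathcal L_a$ and $\underline a\mapsto\iota_a$.

Let $E_p$ be the algebraic dual of $\Omega(P_p)$. It is a right $\mathfrak c_p$-module by $\langle cv,\omega\rangle=\langle c,v\omega\rangle$. Since $G$ acts simplicially on $P$, the space $E$ is a simplicial right $\mathfrak c$-module. By (EZ), $NE$ is a right dg module over $N\mathfrak c=\mathfrak l\oplus\underline{\mathfrak l}$.

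Now $N_pE$ is the dual of $C^{p+1}$. Comparing (2) with the definition of $\nabla$ gives, for $\omega\in C^{>0}$ and $c\in E_q$,
$$\langle c\cdot a,\omega\rangle=\langle c,L_a\omega\rangle,\qquad\langle c\cdot\underline a,\omega\rangle=\langle c,I_a\omega\rangle,\qquad\langle\ell c,\omega\rangle=-(-1)^q\langle c,\partial'\omega\rangle,$$
where the dot is the shuffle action. The first two expressions vanish when $c$ or $a$ is degenerate. So $L_a\omega$ and $I_a\omega$ lie in $C^{>0}$ and depend only on the class of $a$.

On $C^{>0}$, the first three relations in (5) are the transposes of the module axiom. The next two are the transposes of the Leibniz rule $\ell(c\cdot v)=\ell c\cdot v+(-1)^qc\cdot\ell v$. The last is Cartan's formula applied to each term of (2).

The vector fields $a_S$ are tangent to the fibres of $d_0$, so $L_ad_0^*=I_ad_0^*=0$. Since $\partial'1=-d_0^*1$, the relations also hold on $C^0$. ∎

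**The key identity.** On $\mathcal W\otimes C$ consider the operators
$$Q=\delta+\partial',\qquad\tau=L_\xi+I_{d\xi}=\sum_i\big(\xi^i\otimes L_{e_i}+d\xi^i\otimes I_{e_i}\big),\qquad T=h\tau.$$
The sum is finite on each element. Both $Q$ and $\tau$ have bidegree $(1,0)$. By (5) and (1),
$$Q\tau+\tau Q=L_{(\delta+\ell)\xi}+I_{(\delta+\ell)d\xi}=-\tfrac12L_{[\xi,\xi]}-I_{[\xi,d\xi]}=-\tau^2.\tag{6}$$
By the sign rule $h$ anticommutes with $\delta$, so (4) gives
$$Qh+hQ=-1.\tag{7}$$
Hence $QT-TQ=(Qh+hQ)\tau-h(Q\tau+\tau Q)=-\tau+T\tau$. Equivalently,
$$\boxed{\,Q(1-T)=(1-T)(Q+\tau).\,}\tag{8}$$

**The map.** The operator $T$ has bidegree $(0,0)$, is $\mathcal W$-linear, and strictly lowers the simplicial degree of the factor $C$. So $(1-T)^{-1}=\sum_{m\ge0}T^m$ is a finite sum on each element. Let $\varepsilon:\mathcal W\otimes C\to\mathcal W\otimes C^0=\mathcal W$ be the projection, and define
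$$\Psi=\varepsilon(1-T)^{-1},\qquad\Phi=\Psi|_{1\otimes\widehat\Omega}.$$

Both $\partial'$ and $\tau$ take values in $\mathcal W\otimes C^{>0}$, so $\varepsilon(Q+\tau)=\delta\varepsilon$. By (8),
$$\Psi Q=\varepsilon(Q+\tau)(1-T)^{-1}=\delta\Psi.$$
For $\omega\in\widehat\Omega$ we have $\partial\omega=d_0^*\omega+Q\omega$, and $d_0^*\omega$ is killed by both $T$ and $\varepsilon$. Therefore $\Phi\partial\omega=\delta\Phi\omega$.

Let $d$ also denote the total de Rham differential of $\mathcal W\otimes C$. By (5) we have $\tau=[d,I_\xi]$, so $d$ commutes with $\tau$. It also commutes with $h$ and $\varepsilon$. Therefore $\Phi d=d\Phi$.

**The formula.** Moving $h$ past $\xi^i$ or $d\xi^i$ costs $(-1)^{n_i+1}$. Thus
$$T=\sum_i\big(\eta^i\otimes R_{e_i}+d\eta^i\otimes J_{e_i}\big),$$
which we abbreviate as $\sum_\alpha t^\alpha\otimes T_\alpha$. By $\mathcal W$-linearity,
$$\Phi\omega=\sum_m\ \sum_{\alpha_1,\dots,\alpha_m}t^{\alpha_m}\cdots t^{\alpha_1}\;\varepsilon(T_{\alpha_1}\cdots T_{\alpha_m}\omega).$$
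By the Leibniz rule,
$$D_{v_1}\cdots D_{v_m}(t^{\alpha_m}\cdots t^{\alpha_1})=\sum_{\sigma\in S_m}\chi(\sigma)\prod_iD_{v_{\sigma(i)}}t^{\alpha_i}.$$
Substituting gives (3). This proves (A). ∎

## 4. Proof of (B)

Let $\alpha,\beta\in\widehat\Omega$, where $\alpha$ has simplicial degree $p\ge1$. We claim that
$$T_v(\alpha\cup\beta)=(T_v\alpha)\cup\beta.\tag{9}$$
The back face $b=d_0^p$ is invariant under the group action. So the term of $L_a(\alpha\cup\beta)$ indexed by $S$ is
$$\operatorname{sgn}S\;s_S^*\mathcal L_{a_S}f^*\alpha\wedge(bs_S)^*\beta.$$
If $S$ contains an element $\geq p$, let $j=\max S$. Then $d_0^ps_j=s_{j-p}d_0^p$, and the term vanishes because $\beta$ is normalized.

Otherwise $S\subset\{1,\dots,p-1\}$. Then $fs_S=s_Sf$ and $bs_S=b$, and $f$ relates the vector fields $a_S$ on its source and target. These terms add up to $(L_a\alpha)\cup\beta$. The same argument applies to $I_a$. Finally, $h(\gamma\cup\beta)=(h\gamma)\cup\beta$ whenever $\gamma$ has positive simplicial degree. This proves (9).

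It follows that for all $u\in\mathcal W\otimes\widehat\Omega$,
$$T(u\cup\beta)=(Tu)\cup\beta+\varepsilon(u)\,T\beta.$$
For arbitrary $\alpha\in\widehat\Omega$, take $u=(1-T)^{-1}\alpha$. Then $\varepsilon(u)=\Phi\alpha$, and
$$\alpha\cup\beta=(1-T)(u\cup\beta)+\Phi(\alpha)\,T\beta.$$
Apply the $\mathcal W$-linear map $\Psi$ and use $\Psi(1-T)=\varepsilon$:
$$\Phi(\alpha\cup\beta)=\Phi(\alpha)\,(\varepsilon\beta+\Psi T\beta)=\Phi(\alpha)\,\Phi(\beta).\qquad∎$$

## 5. Proof of (C)

All differentials and comparison maps in this section preserve the form degree $r$, which we suppress.

**Step 1: replacing $\Phi$ by $d_0^*$.** By (7), the complex $(\mathcal W\otimes C,Q)$ is acyclic. By (8), so is $(\mathcal W\otimes C,Q+\tau)$. Consider its subcomplex
$$M=\ker\varepsilon=\mathcal W\otimes C^{>0},$$
graded so that $\mathcal W^m\otimes C^{p+1}$ has degree $m+p$. The quotient complex is $\mathcal W$, so the connecting map $H^n(\mathcal W)\to H^n(M)$ is bijective.

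If $\omega\in\widehat\Omega$ is a cocycle, then $(1-T)^{-1}\omega$ lifts $\Phi\omega$, and
$$(Q+\tau)(1-T)^{-1}\omega=(1-T)^{-1}\partial'\omega=-d_0^*\omega.$$
So it suffices to prove the assertion of (C) for $d_0^*:H^n(\widehat\Omega)\to H^n(M)$.

**Step 2: passing to one simplicial level at a time.** Equations (1) say that $\mathcal W$ is the Chevalley–Eilenberg algebra of $N\mathfrak c$, with universal Maurer–Cartan element $\xi+\underline{d\xi}$. This element acts by $\tau$. Thus $M$ is the Chevalley–Eilenberg cochain complex of $N\mathfrak c$ with coefficients in $C^{>0}$.

Since $\mathcal W$ is finite-dimensional in each degree, the linear dual of $M$ is the Chevalley–Eilenberg chain complex. This is the total complex of $NE\otimes\Lambda^\bullet N\mathfrak c$, where exterior powers are taken in the graded sense.

By (EZ), the iterated shuffle map $NE\otimes(N\mathfrak c)^{\otimes q}\to N(E\otimes\mathfrak c^{\otimes q})$ is an $S_q$-equivariant quasi-isomorphism. Antisymmetrization is exact over $\mathbb R$, so we obtain quasi-isomorphisms
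$$\nabla:NE\otimes\Lambda^qN\mathfrak c\longrightarrow N(E\otimes\Lambda^q\mathfrak c).$$
On each side, the Chevalley–Eilenberg boundary is the same signed sum of permutations followed by the action or the bracket. It commutes with $\nabla$ because $\nabla$ is natural, associative and commutative. Both double complexes lie in the first quadrant, so $\nabla$ is a quasi-isomorphism of total complexes. It is the identity for $q=0$, so it is compatible with the transpose of $d_0^*$.

The target of $\nabla$ is dual to the normalization of the double complex
$$B^{p,q}=\operatorname{Hom}\big(\Lambda^q\mathfrak c_p,\Omega(P_p)\big).$$
Linear duality is exact and faithful, and normalization preserves cohomology. So it suffices to prove the assertion for the inclusion $d_0^*:\Omega(X_\bullet)\to\operatorname{Tot}B$.

**Step 3: the columns of $B$.** This step is the classical van Est argument; compare [Cr, AAC]. Fix $p\le k$, and write $K=G_p$, $\mathfrak k=\mathfrak g_p$ and $Y=X_p$. By hypothesis $K$ is connected. The column $B^{p,\bullet}$ is the algebra $\mathcal W(\mathfrak k)\otimes\Omega(K\times Y)$ with the derivation
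$$\Delta=\delta+\mathcal L_\xi+\iota_{d\xi},$$
where $\xi$ now refers to a basis of the ordinary Lie algebra $\mathfrak k$.

Let $\theta^i$ be the dual right-invariant coframe on $K$. Then $\Omega(K\times Y)=\Lambda(\theta^i)\otimes\Omega_{\rm hor}$, where $\Omega_{\rm hor}$ consists of the forms killed by all contractions with $\mathfrak k$. The subalgebra $F=\Lambda(\xi^i)\otimes\Omega_{\rm hor}$ is a subcomplex. It is the de Rham complex along $K$, with parameters in $Y$ and values in $\Lambda T^*Y$.

The element $\Delta\theta^i$ equals $d\xi^i$ plus a constant linear combination of the products $\xi^j\theta^l$. Hence $B^{p,\bullet}$ is the tensor product of $F$ with the free graded commutative algebra on the $\theta^i$ and $\Delta\theta^i$. The latter is a Koszul complex, with cohomology $\mathbb R$. Therefore
$$H^q(B^{p,\bullet})=H^q(F)=H^q(K;\mathbb R)\otimes\Omega(Y).$$
For the last equality, recall that $K$ is diffeomorphic to a compact manifold times a vector space. The Poincaré homotopy on the vector space and the Hodge homotopy on the compact factor both preserve smooth dependence on parameters.

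By hypothesis, the columns of $B/d_0^*\Omega(X_\bullet)$ therefore have no cohomology in bidegrees with $p+q\le k$. So its total complex has no cohomology in degrees $\le k$. The long exact sequence shows that $d_0^*$ is bijective on $H^n$ for $n\le k$ and injective for $n=k+1$. ∎

## 6. The sign in the formula

In [AC] the sign of a permutation is written $\operatorname{sgn}(\varrho^x)\operatorname{sgn}(\varrho^w)\operatorname{sgn}(\varrho')$, where $\varrho'$ interleaves the four blocks of operators $R_x,R_y,J_z,J_w$. This equals $\chi$ when $\operatorname{sgn}(\varrho')$ is read as the Koszul sign. The ordinary signature would give a false statement, as the following example shows.

Take the trivial crossed module with $G_0=H=\mathbb R$, so that $\delta=0$. Let $g$ be the coordinate on $X_1$, and let $u$ be the $H$-coordinate on $X_2$. Then $g,u,dg,du$ are normalized $\partial$-cocycles. With $x=y=z=w=1$, each of the operators $R_x,R_y,J_z,J_w$ sends the corresponding cocycle to $1$ and the other three to $0$.

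Let $\alpha\ne\beta$ be two of these cocycles. Let $A$ and $A'$ be the corresponding operators, and let $\chi$ be the Koszul sign for interchanging them. The cup product is graded commutative in cohomology, so $\omega=\alpha\cup\beta-\chi\,\beta\cup\alpha$ is a coboundary. For example,
$$g\cup u-u\cup g=-\partial(u\cdot d_1^*g).$$
Since $\delta=0$, every cochain map to $\mathcal W$ kills $\omega$. By (9),
$$(A'A+c\,AA')\,\omega=1-c\chi .$$
So the relative sign $c$ must be $\chi$. In particular, the $(x,y)$-component must be $R_xR_y+R_yR_x$, as in (3).

## References

- **[AAC]** C. Arias Abad, M. Crainic, *The Weil algebra and the Van Est isomorphism*, Ann. Inst. Fourier 61 (2011); arXiv:0901.0322.
- **[AC]** C. Angulo, M. Cueca, *The van Est homomorphism for strict Lie 2-groups*, arXiv:2405.09969.
- **[CdH]** A. Cabrera, M. del Hoyo, *Geometric differentiation of simplicial manifolds*, arXiv:2602.09885.
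- **[Cr]** M. Crainic, *Differentiable and algebroid cohomology, Van Est isomorphisms, and characteristic classes*, Comment. Math. Helv. 78 (2003).
- **[EM]** S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, I*, Ann. of Math. 58 (1953).
- **[Gu]** V. K. A. M. Gugenheim, *On the chain-complex of a fibration*, Illinois J. Math. 16 (1972).
- **[Ju]** B. Jurčo, *From simplicial Lie algebras and hypercrossed complexes to differential graded Lie algebras via 1-jets*, arXiv:1110.0815.
- **[Ka]** J. Kalkman, *BRST model for equivariant cohomology and representatives for the equivariant Thom class*, Comm. Math. Phys. 153 (1993).
- **[LM]** D. Li-Bland, E. Meinrenken, *On the van Est homomorphism for Lie groupoids*, Enseign. Math. 61 (2015); arXiv:1403.1191.
- **[ML]** S. Mac Lane, *Homology*, Springer, 1963.
- **[Qu]** D. Quillen, *Rational homotopy theory*, Ann. of Math. 90 (1969).
- **[Ro]** C. L. Rogers, *Higher differentiation via higher formal groupoids*, arXiv:2512.12979.
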